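\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\besq}{{\tt BESQ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A martingale proof of the Pitman--Winkel embedding]{A martingale proof of the Pitman--Winkel embedding of squared Bessel processes in Brownian local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brownian motion, local times, skew Brownian motion, squared Bessel processes}
\subjclass[2020]{60J55, 60J60, 60J80}

\begin{abstract}\noindent
Pitman and Winkel split the local times of a Brownian motion along an increasing random curve into independent squared Bessel processes of dimensions $\delta$ and $-\delta$. Their proof rests on two Ray--Knight theorems for perturbed Brownian motion. We give a short direct proof that assumes no Ray--Knight theorem and uses neither excursion theory nor time changes. It\^o's formula supplies explicit martingales on each side of the curve, and an elementary Laplace inversion recovers the whole joint law from them. The same inversion answers a question of Pitman and Winkel about a converse to additivity in negative dimension.
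\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For $d\in\bR$ and $v\ge0$, the squared Bessel process $\besq_v(d)$ is the non-negative solution of
\[
dZ(x)=d\cdot dx+2\sqrt{Z(x)}\,dW(x),\qquad Z(0)=v,
\]
where $W$ is a Brownian motion. When $d\le0$ the process reaches $0$ at a finite time $\zeta$ and is absorbed there. See \cite[Chapter XI]{RY} and \cite{GY}. Throughout, we fix $\delta>0$. For $a\in[0,\infty]$, let $Q_a$ be the law of the solution of
\[
dZ(x)=\delta\,1\{x<a\}\,dx+2\sqrt{Z(x)}\,dW(x),\qquad Z(0)=0.
\]
This time-inhomogeneous Markov process runs as $\besq_0(\delta)$ until time $a$ and as $\besq(0)$ afterwards. In particular, $Q_\infty$ is $\besq_0(\delta)$.

Independent squared Bessel processes of non-negative dimensions add up to a squared Bessel process \cite{SW}. Pitman and Winkel \cite[Corollary 2]{PW} found a substitute for dimensions of opposite sign: if $Y'$ is a $\besq_v(-\delta)$ absorbed at $\zeta'$, and $Y$ has conditional law $Q_{\zeta'}$ given $Y'$, then $Y+Y'$ is a $\besq_v(0)$. Their main theorem locates such a pair in the local times of a Brownian motion $B$ started at $0$. Let $(\cF_t)$ be the usual augmentation of the filtration of $B$. Write $L(x,t)$ for the jointly continuous occupation density of $B$, and put $\tau(v)=\inf\{t\colon L(0,t)>v\}$.

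\begin{theorem}[Pitman and Winkel {\cite[Theorem 3]{PW}}]\label{main}
There are $(\cF_t)$-stopping times $S_\delta(x)$, increasing in $x\ge0$, for which
\begin{gather*}
Y(x):=L(x,S_\delta(x)),\qquad Y_v(x):=L(x,S_\delta(x)\wedge\tau(v)),\\
Y'_v(x):=L(x,\tau(v))-Y_v(x),\qquad \zeta'(v):=\inf\{x\ge0\colon S_\delta(x)>\tau(v)\}
\end{gather*}
have the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=.9cm]
\item For each $v\ge0$, the process $Y'_v$ is a $\besq_v(-\delta)$. Almost surely, $\zeta'(v)$ is finite and is the absorption time of $Y'_v$.
\item The process $Y$ is a $\besq_0(\delta)$, independent of the whole family $(Y'_v,v\ge0)$.
\item For each $v\ge0$, given $\zeta'(v)=a$, the process $Y_v$ is independent of $Y'_v$ and has law $Q_a$.
\end{enumerate}
\end{theorem}

In \cite{PW}, the times $S_\delta(x)$ are built from a skew Brownian motion driven by $B$. Excursion theory and Knight's theorem turn the two pieces of $B$ into independent perturbed Brownian motions. The laws of their local times are then quoted from Le Gall and Yor \cite{LGY} and from Carmona, Petit and Yor \cite{CPY}.

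We keep the stopping times of \cite{PW} and replace the rest of the argument. Apart from the existence of skew Brownian motion \cite{HS}, we use only basic stochastic calculus and uniqueness of Laplace transforms. The obstacle to such a proof is that, in negative dimension, the natural martingale does not compute a Laplace functional: it carries an extra weight that depends on the absorption time. We let this weight vanish at a level of our choice and integrate over that level. The resulting Lemma \ref{inv} identifies the law of $Y'_v$ jointly with $\zeta'(v)$, and it also yields the independence statements. As a by-product, it answers Question 3 of \cite[Section 1]{PW}.

\begin{corollary}\label{converse}
Let $Y'$ be a continuous non-negative process that vanishes from a random time $\zeta'\in[0,\infty]$ onwards, and let $Z$ have conditional law $Q_{\zeta'}$ given $(Y',\zeta')$. If $Z+Y'$ is a $\besq_v(0)$, then $Y'$ is a $\besq_v(-\delta)$ with absorption time $\zeta'$.
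\end{corollary}

Section \ref{sec:proof} contains the complete proof of Theorem \ref{main}. Section \ref{sec:checks} checks our formulas against known results and proves Corollary \ref{converse}. Section \ref{sec:lit} discusses related work and the origins of the methods.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $C_+$ be the space of continuous non-negative functions on $[0,\infty)$, let $\cK$ consist of those with compact support, and write $\ip fy=\int_0^\infty f(x)y(x)\,dx$. The functions $y\mapsto e^{-\ip fy}$, $f\in\cK$, include $1$, are closed under products and generate the Borel $\sigma$-field of $C_+$. So their integrals determine a finite measure on $C_+$.

For $f\in\cK$, solve $\psi''=2f\psi$ backwards from a positive constant to the right of the support of $f$, and normalise so that $\psi(0)=1$. This solution $\psi=\psi_f$ is convex, non-increasing and eventually equal to a constant $\psi(\infty)>0$. For $s>0$, put
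\[
\sigma(x)=\int_0^x\psi(u)^{-2}du,\qquad \phi=\psi\,(1-\sigma/s),\qquad \Phi=(\phi^+)^{\delta/2}.
\]
Then $\phi''=2f\phi$ as well. The function $\phi$ decreases from $1$ to $0$ on $[0,b]$, where $b=\sigma^{-1}(s)$, and is negative after $b$. Our test functions are
\[
F(y,z)=F_{f,s}(y,z):=\Phi(z)\,e^{-\ip fy},\qquad (y,z)\in C_+\times[0,\infty).
\]
The first lemma is the Sturm--Liouville computation of Pitman and Yor \cite{PY}, adapted to these functions.

\begin{lemma}\label{besq}
{\rm(a)} If $Z$ has law $Q_a$, $a\in[0,\infty]$, then $\bE\,e^{-\ip fZ}=\psi(a)^{\delta/2}$.

\noindent{\rm(b)} If $Z$ is a $\besq_v(-\delta)$ with absorption time $\zeta$, then $\bE\,F(Z,\zeta)=e^{v\phi'(0)/2}$.
\end{lemma}

\begin{proof}
If $dZ=\beta\,dx+2\sqrt Z\,dW$ and $h'+h^2=2f$, then
\begin{equation}\label{expmart}
\exp\Big(\tfrac12h(x)Z(x)-\tfrac12\int_0^xh\beta\,du-\int_0^xfZ\,du\Big)
\end{equation}
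is a local martingale, because its exponent has differential $h\sqrt Z\,dW-\frac12h^2Z\,dx$.

For (a), take $h=\psi'/\psi\le0$ and $\beta=\delta1\{x<a\}$. Then \eqref{expmart} is bounded, starts at $1$, and eventually equals $\psi(a)^{-\delta/2}e^{-\ip fZ}$.

For (b), take $h=\phi'/\phi\le0$ on $[0,b)$ and $\beta=-\delta1\{x<\zeta\}$. Then \eqref{expmart} starts at $e^{v\phi'(0)/2}$ and is at most $\Phi(x\wedge\zeta)\le1$. As $x\uparrow b$ it tends to $F(Z,\zeta)$. Indeed, if $\zeta<b$ it equals $F(Z,\zeta)$ from time $\zeta$ on, and if $\zeta\ge b$ it is at most $\Phi(x)\to0=F(Z,\zeta)$.
\end{proof}

\begin{lemma}\label{inv}
A finite measure $\nu$ on $C_+\times[0,\infty)$ is determined by the integrals $\int F_{f,s}\,d\nu$ for $f\in\cK$ and $s>0$.
\end{lemma}

\begin{proof}
Fix $f$. We have $s^{\delta/2}\Phi(z)=\psi(z)^{\delta/2}((s-\sigma(z))^+)^{\delta/2}$, so for every $\lambda>0$
\[
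\int_0^\infty s^{\delta/2}e^{-\lambda s}F_{f,s}(y,z)\,ds=\frac{\Gamma(1+\delta/2)}{\lambda^{1+\delta/2}}\;e^{-\lambda\sigma(z)}\,\psi(z)^{\delta/2}e^{-\ip fy}.
\]
Integrate against $\nu$. By uniqueness of Laplace transforms, the given integrals determine the image of $\psi(z)^{\delta/2}e^{-\ip fy}\nu(dy,dz)$ under $(y,z)\mapsto\sigma(z)$. As $\sigma$ is strictly increasing and $\psi>0$, they determine $\int_{C_+\times A}e^{-\ip fy}\,d\nu$ for each Borel set $A$. Varying $f$, they determine $\nu(\,\cdot\times A)$.
\end{proof}

We now construct the curve, as in \cite{PW}. Harrison and Shepp \cite{HS} proved that for $|\gamma|\le1$ there is a unique continuous $(\cF_t)$-adapted process $X$ with
\[
X=B-\gamma\ell,
\]
where $\ell$ is the symmetric local time of $X$ at $0$. Take $\gamma=1/(1+\delta)$ and set
\begin{equation}\label{defS}
m=\gamma\ell,\qquad S_\delta(x)=\inf\{t\ge0\colon m_t>x\}.
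\end{equation}
By the occupation formula, $X$ spends zero time at $0$. Tanaka's formula gives $|X|=\int{\rm sgn}(X)\,dB+\ell$, so $|X|$ is a reflecting Brownian motion with local time $\ell$. Hence $m_\infty=\infty$, and the support of $dm$ is exactly $\{t\colon B_t=m_t\}$; see \cite[Section VI.2]{RY}. Averaging the formulas for $|X|$ and $X$, with $\ell=(1+\delta)m$, we get
\begin{equation}\label{tanaka}
(B-m)^+=\int1\{B>m\}\,dB+\tfrac\delta2\,m.
\end{equation}
The parts of the path above and below the curve $m$ are recorded by
\[
U=B\vee m=m+(B-m)^+\qquad\text{and}\qquad D=B^+\wedge m=B^+-(B-m)^+.
\]
By \eqref{tanaka} and Tanaka's formula for $B^+$,
\begin{equation}\label{UD}
\begin{aligned}
dU&=1\{B>m\}\,dB+(1+\tfrac\delta2)\,dm,\\
dD&=1\{0<B\le m\}\,dB-\tfrac\delta2\,dm+\tfrac12\,dL(0,\cdot).
\end{aligned}
\end{equation}

\begin{lemma}\label{mart}
Let $f,g\in\cK$ and $s>0$, and let $\phi,\Phi$ be associated with $(f,s)$. Then
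\begin{align*}
M_t&=\psi_g(U_t)\,\psi_g(m_t)^{-1-\delta/2}\exp\Big(-\int_0^tg(B_r)1\{B_r>m_r\}\,dr\Big),\\
N_t&=\phi(D_t)\,\Phi(m_t)\exp\Big(-\tfrac12\phi'(0)L(0,t)-\int_0^tf(B_r)1\{0<B_r\le m_r\}\,dr\Big)
\end{align*}
are orthogonal continuous local martingales started at $1$. Moreover, $M$ is positive and bounded, and $N$ is bounded on $[0,\tau(v)]$ for each $v<\infty$.
\end{lemma}

\begin{proof}
On the support of $dm$ we have $U=D=m$, and on that of $dL(0,\cdot)$ we have $D=0$. So It\^o's formula and \eqref{UD} give
\begin{align*}
d\psi_g(U)&=1\{B>m\}\big[\psi_g'(U)\,dB+g(B)\psi_g(U)\,dt\big]+(1+\tfrac\delta2)\psi_g'(m)\,dm,\\
d\phi(D)&=1\{0<B\le m\}\big[\phi'(D)\,dB+f(B)\phi(D)\,dt\big]-\tfrac\delta2\phi'(m)\,dm+\tfrac12\phi'(0)\,dL(0,\cdot).
\end{align*}
The other factors of $M$ and $N$ are continuous and of finite variation. In the product rule, the exponentials cancel the $dt$ and $dL(0,\cdot)$ terms, and the functions of $m$ cancel the $dm$ terms. For $N$, this uses that $\Phi$ is absolutely continuous with $\phi\,\Phi'=\frac\delta2\phi'\Phi$ almost everywhere. What remains are $dB$ integrals over the disjoint sets $\{B>m\}$ and $\{0<B\le m\}$, which are orthogonal.

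For the bounds, note that $0<\psi_g(\infty)\le\psi_g\le1$, and that $0\le\phi(D)\Phi(m)\le1$ because $0\le D\le m$.
\end{proof}

We prove Theorem \ref{main} in the following explicit form, which includes \cite[Theorem 8]{PW}. It is convenient to set $\tau(\infty)=\zeta'(\infty)=\infty$ and $Y_\infty=Y$.

\begin{theorem}\label{explicit}
Define $S_\delta$ by \eqref{defS}. Let $\eta_v=(Y'_v,\zeta'(v))$ and $\cG=\sigma(\eta_v,\,0\le v<\infty)$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.9cm]
\item For $v\in[0,\infty)$, the pair $\eta_v$ is distributed as a $\besq_v(-\delta)$ together with its absorption time.
\item For $w\in[0,\infty]$, the conditional law of $Y_w$ given $\cG$ is $Q_{\zeta'(w)}$.
\end{enumerate}
\end{theorem}

Part (a) is statement (i) of Theorem \ref{main}. Part (b) gives (ii) when $w=\infty$, and (iii) when $w<\infty$.

\begin{proof}
\emph{Step 1: the martingales at inverse local times.} Since $m$ is continuous, adapted and increases from $0$ to $\infty$, the $S_\delta(x)$ are finite stopping times, increasing and right-continuous in $x$, and $\zeta'(v)=m_{\tau(v)}<\infty$.

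On a jump interval $(S_\delta(x-),S_\delta(x))$ we have $m\equiv x$. This interval misses the support of $dm$, so $B\ne x$ on it and $L(x,\cdot)$ is constant there. Hence $Y$ is continuous. So are $Y_v=Y\wedge L(\cdot,\tau(v))$ and $Y'_v$. Thus $\eta_v$ is an $\cF_{\tau(v)}$-measurable element of $C_+\times[0,\infty)$.

Recall the occupation formula $\int_0^\infty H(t,B_t)\,dt=\int_\bR dx\int_0^\infty H(t,x)\,d_tL(x,t)$ for measurable $H\ge0$ \cite[Exercise VI.1.15]{RY}. For $x\ge0$ we have $m_t\le x$ if and only if $t\le S_\delta(x)$, and $\{t\colon B_t=m_t\}$ is Lebesgue null. Therefore
\[
\int_0^{\tau(w)}\!g(B_t)1\{B_t>m_t\}\,dt=\ip g{Y_w},\qquad
\int_0^{\tau(v)}\!f(B_t)1\{0<B_t\le m_t\}\,dt=\ip f{Y'_v},
\]
where the second identity follows from the first by subtraction from the total occupation. At time $\tau(v)$ we have $B=D=0$ and $U=m=\zeta'(v)$, while $U_t\ge m_t\to\infty$ as $t\to\infty$. So, for $w\le\infty$ and $v<\infty$,
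\begin{equation}\label{values}
M_{\tau(w)}=\psi_g(\zeta'(w))^{-\delta/2}e^{-\ip g{Y_w}},\qquad N_{\tau(v)}=e^{-v\phi'(0)/2}F(\eta_v).
\end{equation}

\emph{Step 2: proof of} (a). By Lemma \ref{mart}, $\bE N_{\tau(v)}=1$. By \eqref{values}, this says $\bE F(\eta_v)=e^{v\phi'(0)/2}$ for all $f$ and $s$. Lemma \ref{besq}(b) and Lemma \ref{inv} now give (a).

\emph{Step 3: proof of} (b). Fix $g\in\cK$ and $w\in[0,\infty]$, and consider the probability measure $\bP'=M_{\tau(w)}\cdot\bP$. By orthogonality, $M_{t\wedge\tau(w)}N_{t\wedge\tau(v)}$ is a bounded martingale. So $N_{t\wedge\tau(v)}$ is a martingale under $\bP'$ as well as under $\bP$. By \eqref{values}, under either measure,
\begin{equation}\label{step}
\bE\big[F(\eta_v);A\big]=e^{(v-u)\phi'(0)/2}\,\bE\big[F(\eta_u);A\big],\qquad u\le v,\quad A\in\cF_{\tau(u)}.
\end{equation}

We claim that $\bP'=\bP$ on $\cG$. Let $0=v_0<v_1<\cdots$, and note that $\eta_0=(0,0)$. Suppose that $(\eta_{v_0},\dots,\eta_{v_n})$ has the same law under both measures, and let $A$ be an event determined by this vector. For $u=v_n$ and $v=v_{n+1}$, the right side of \eqref{step} is the same under both measures, for all $f$ and $s$. Hence so is the left side, and Lemma \ref{inv} gives
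\[
\bP(\eta_{v_{n+1}}\in\cdot\,,A)=\bP'(\eta_{v_{n+1}}\in\cdot\,,A).
\]
The claim follows by induction.

The claim means that $\bE[M_{\tau(w)}\,|\,\cG]=1$. By \eqref{values},
\[
\bE\big[e^{-\ip g{Y_w}}\,\big|\,\cG\big]=\psi_g(\zeta'(w))^{\delta/2}\qquad\text{for every }g\in\cK.
\]
By Lemma \ref{besq}(a), the right side is the Laplace functional of $Q_{\zeta'(w)}$. This proves (b).
\end{proof}

\section{Some checks, and the proof of Corollary \ref{converse}}\label{sec:checks}

Take $f=0$ in Lemma \ref{besq}(b). Then $\phi(x)=1-x/s$, and the identity becomes
\[
\bE\big[((1-\zeta/s)^+)^{\delta/2}\big]=e^{-v/(2s)}.
\]
This agrees with the known law $\zeta\overset{d}{=}v/(2G)$, where $G$ is a gamma variable of shape $1+\delta/2$ (see \cite{GY}), because $\int_t^\infty(u-t)^{\delta/2}e^{-u}du=\Gamma(1+\delta/2)e^{-t}$.

Next, \eqref{expmart} with $\beta=0$ and $h=\psi_f'/\psi_f$ shows that $\besq_v(0)$ has Laplace functional $e^{v\psi_f'(0)/2}$. In the setting of Corollary \ref{converse}, Lemma \ref{besq}(a) then shows that $Z+Y'$ is a $\besq_v(0)$ if and only if
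\begin{equation}\label{add}
\bE\big[\psi_f(\zeta')^{\delta/2}e^{-\ip f{Y'}}\big]=e^{v\psi_f'(0)/2}\qquad\text{for all }f\in\cK.
\end{equation}
For a $\besq_v(-\delta)$ and its absorption time, this is the limit $s\to\infty$ of Lemma \ref{besq}(b). We recover the additivity property of \cite[Corollary 2]{PW}. With Theorem \ref{main}, we also recover the classical Ray--Knight theorem that $(L(x,\tau(v)),x\ge0)$ is a $\besq_v(0)$.

\begin{proof}[Proof of Corollary \ref{converse}]
Assume \eqref{add}. Fix $f$ and $s$, with $\psi,\sigma,\phi,b$ as in Section \ref{sec:proof}. Choose $k\in\cK$ positive exactly on $(b,b+1)$, and let $\psi_n=\psi_{f+nk}$. Convexity gives $|\psi_n'|\le1/b$ on $[b,\infty)$. So for each $\varepsilon>0$,
\[
\frac1b\ge\int_b^{b+\varepsilon}\psi_n''\,dx\ge2n\,\psi_n(b+\varepsilon)\int_b^{b+\varepsilon}k\,dx
\qquad\text{and}\qquad\psi_n(b)\le\psi_n(b+\varepsilon)+\frac\varepsilon b.
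\]
Hence $\psi_n(b)\to0$. On $[0,b]$, the difference $\psi_n-\phi$ solves $u''=2fu$ and vanishes at $0$, so it equals $c_n\psi\sigma$ for a constant $c_n$. Evaluating at $b$ shows that $c_n\to0$. Thus $\psi_n\to\phi$ on $[0,b]$ and $\psi_n'(0)\to\phi'(0)$.

Apply \eqref{add} to $f+nk$. If $\zeta'\le b$ then $\ip k{Y'}=0$, and if $\zeta'>b$ then $\psi_n(\zeta')\le\psi_n(b)\to0$. By bounded convergence,
\[
\bE\big[F(Y',\zeta');\zeta'<\infty\big]=e^{v\phi'(0)/2}.
\]
By Lemmas \ref{besq}(b) and \ref{inv}, the law of $(Y',\zeta')$ restricted to $\{\zeta'<\infty\}$ is that of a $\besq_v(-\delta)$ and its absorption time. This law has mass one, so $\zeta'<\infty$ almost surely.
\end{proof}

The martingale $M$ also explains why $Y=Y^{(\delta)}$ has stationary independent increments in $\delta$ \cite[Corollary 4]{PW}. For $0<\delta'<\delta$, the corresponding curves satisfy $m'\ge m$; see \cite{BC} and \cite[Section 4]{PW}. By \eqref{tanaka}, the process $V=U-(B-m')^+$ satisfies
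\[
dV=1\{m<B\le m'\}\,dB+(1+\tfrac\delta2)\,dm-\tfrac{\delta'}2\,dm',
\]
and $V=B$ whenever $m\le B\le m'$. As in Lemma \ref{mart},
\[
\psi_g(V_t)\,\psi_g(m_t)^{-1-\delta/2}\,\psi_g(m'_t)^{\delta'/2}\exp\Big(-\int_0^tg(B_r)1\{m_r<B_r\le m'_r\}\,dr\Big)
\]
is a bounded martingale. Its limit is $\psi_g(\infty)^{-(\delta-\delta')/2}\exp(-\ip g{Y^{(\delta)}-Y^{(\delta')}})$. For $\delta'=0$, with $Y^{(0)}=0$, use $M$ itself. Disjoint intervals $(\delta',\delta]$ give orthogonal martingales, whose product therefore has mean $1$. So the increments are independent with laws $\besq_0(\delta-\delta')$.

\section{Related developments in the literature}\label{sec:lit}

Theorem \ref{main} and the idea of cutting $B$ along the local time of skew Brownian motion are due to Pitman and Winkel \cite{PW}. The two Ray--Knight theorems that they quote \cite{LGY,CPY} have been revisited several times, for instance by Werner \cite{Werner}, Perman \cite{Perman} and Doney \cite{Doney}. A\"id\'ekon, Hu and Shi \cite{AHS} derive such theorems from Tanaka's formula, using the excursion filtration and stochastic integrals against a white noise. In that framework, A\"id\'ekon, Wang and Yu \cite{AWY} identify $Y$ as a line of a squared Bessel flow. Their approach gives pathwise information that ours does not. Ours stays in the time filtration of $B$, and never needs a Markov or martingale property of the local times in the space variable.

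Direct martingale proofs of the classical Ray--Knight theorems go back at least to McGill \cite{McGill}, and Donati-Martin and Yor \cite[Section 3]{DMY} survey this approach. The martingale \eqref{expmart} is the one used in \cite{PY} and \cite[Theorem XI.1.7]{RY}. Cancelling a singular drift by a function of the increasing process that carries it, as in Lemma \ref{mart}, is the device of Kennedy \cite{Kennedy} and of Az\'ema and Yor \cite{AY}. Step 3 is a martingale-problem version of the principle behind Knight's theorem, that orthogonality leads to independence. The computation in Lemma \ref{inv} is the standard solution of Abel's integral equation. What we have not seen elsewhere is its use to characterise $\besq(-\delta)$ jointly with the absorption time, and the resulting deduction of Theorem \ref{main} from the pair $(M,N)$.

\end{document}
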